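\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Optimal H\"older exponents for the directional dimension]
{The optimal H\"older exponents for the invariance\\ of the directional dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D(A)$ be the set of directions of a set-germ $A$ at $0\in\R^n$. Koike and Paunescu proved that $\dim (D(A)\cap D(B))$ is a bi-Lipschitz invariant of subanalytic pairs. We determine how far this extends to $\alpha$-H\"older homeomorphisms with $\beta$-H\"older inverse.

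Suppose that the germs approach their tangent cones to order $p$, and that the cones have separation exponent $\lambda$. Then the dimension of $D(A)\cap D(B)$ is preserved if $\alpha\beta>\lambda/(\lambda+p-1)$, and its homotopy type is preserved if $\alpha\beta\ge 1/\sqrt p$. Both ranges are exact, endpoints included. In the first range the cone over $D(A)\cap D(B)$ keeps its bi-Lipschitz type, provided the common direction sets are manifolds (orientable in dimension $3$). We also find the critical exponents of each individual germ.
\end{abstract}

\maketitle

\section{Introduction.}

For a set-germ $A$ at $0\in\R^n$, let $D(A)\subset S^{n-1}$ be the set of limits of $x/|x|$ as $x\in A\setminus\{0\}$ tends to $0$. S.~Koike and L.~Paunescu \cite{KP} showed that a bi-Lipschitz homeomorphism preserves the \emph{directional dimension} $\dim(D(A)\cap D(B))$, as long as $A$, $B$ and their images are subanalytic. With T.~L.~Loi and M.~Shiota they carried this over to o-minimal structures \cite{KLPS}. Later J.~E.~Sampaio \cite{Sa} proved that the tangent cones themselves are bi-Lipschitz homeomorphic.

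For arbitrary H\"older homeomorphisms these statements are false. Recently, however, Huynh, Nguyen, Nguyen and Vu \cite{HNNV} showed that for two subanalytic germs there is some $\alpha_0<1$ with the following property. If the germs are bi-$\alpha$-H\"older equivalent with $\alpha\ge\alpha_0$, then their direction sets have the same dimension and the same homotopy groups. They also asked whether bi-$\alpha$-H\"older equivalence for all $\alpha<1$ makes the tangent cones bi-Lipschitz homeomorphic.

In this paper we find the exact ranges of exponents, for pairs as well as for single germs. These exponents need not be close to $1$. For $\alpha,\beta\in(0,1]$, an \emph{$(\alpha,\beta)$-homeomorphism} is a homeomorphism between set-germs at $0$ which is $\alpha$-H\"older and has a $\beta$-H\"older inverse. The answer depends on two \L ojasiewicz exponents, defined in \S 2. One is the \emph{order} $p>1$ to which a germ approaches its tangent cone. The other is the \emph{separation exponent} $\lambda\ge1$ of two tangent cones. Subanalytic germs always have such exponents, and one can take $\lambda=1$ when $A=B$.

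\vspace{3mm}

\noindent{\bf Main Theorem.} {\em Let $A,B\subset\R^n$ be set-germs at $0$, and let $h$ be an $(\alpha,\beta)$-homeomorphism defined on $A\cup B$. Suppose that $A$, $B$, $h(A)$, $h(B)$ have order $p$, and that the pairs $(A,B)$, $(h(A),h(B))$ are $\lambda$-separated. Put
$$M=D(A)\cap D(B),\qquad M'=D(h(A))\cap D(h(B)).$$
\begin{enumerate}
\item If $\alpha\beta>\lambda/(\lambda+p-1)$, then $\dim M=\dim M'$.
\item If in addition $M$ and $M'$ are closed $C^1$ submanifolds, orientable if their dimension is $3$, then the cones over $M$ and $M'$ are bi-Lipschitz homeomorphic.
\item If $\alpha\beta\ge1/\sqrt p$, then $M$ and $M'$ are homotopy equivalent, whatever $\lambda$ is.
\end{enumerate}
For all rational $p>1$, $\lambda\ge1$ and all $\alpha,\beta$ violating the inequality in $(1)$ or $(3)$, the corresponding conclusion fails for some subanalytic germs and some $(\alpha,\beta)$-homeomorphism of the ambient space. The inequality is optimal for $(2)$ as well when $A=B$.}

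\vspace{3mm}

Thus for a single germ the dimension of $D(A)$ is preserved when $\alpha\beta>1/p$, while its homotopy type requires $\alpha\beta\ge1/\sqrt p$. Only the tangent cones, and not the sets, have to be subanalytic. Part (2) answers the question of \cite{HNNV} for tangent cones with isolated singularities, apart from non-orientable links of dimension $3$.

One may also ask for the critical exponent of one given pair. In \S 2 we define the dimension $\dim_d(A,B)$ of the set of directions along which $A$ and $B$ have contact of order $d$. It equals the directional dimension for $d$ near $1$. We also define numbers $\tau_k(A,B;d)$ which measure the largest $(k+1)$-cubes in the zone of contact.

\begin{thm}\label{individual}
Let $A,B\subset\R^n$ be subanalytic set-germs, let $k\ge0$, and let $\alpha,\beta,d$ be rational with $\alpha\beta d>1$. The following are equivalent.
\begin{enumerate}
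\item There is an $(\alpha,\beta)$-homeomorphism $h$ of $(\R^n,0)$ such that $h(A)$, $h(B)$ are subanalytic and $\dim_d(h(A),h(B))\ge k$.
\item $\alpha\beta\,\tau_k(A,B;d)\le1$.
\end{enumerate}
\end{thm}

When $A=B$ the number $d$ plays no role, and the theorem gives the largest possible value of $\dim D(h(A))$ for every subanalytic germ $A$. Finally, we characterise the moduli of continuity for which the theorem of \cite{KP} holds with no condition on exponents.

\begin{thm}\label{modulus}
Let $\omega$ be a concave, increasing, continuous function with $\omega(0)=0$. Consider the homeomorphisms $h$ of $(\R^n,0)$, $n\ge2$, such that $h$ and $h^{-1}$ have modulus of continuity $O(\omega)$. They all preserve the directional dimension of subanalytic pairs with subanalytic images if and only if
$$\limsup_{t\to0}\frac{\log\omega(t)}{\log t}=1 .$$
\end{thm}

In \S 2 we introduce the exponents and treat Oka's family. The examples proving optimality are in \S 3. In \S 4 and \S 5 we estimate Urysohn widths, which take the place of the volumes used in \cite{KP, HNNV}. The topological reductions needed for part (2) are made in \S 6, and the proofs are completed in \S 7. Theorem \ref{modulus} is proved in the Appendix.

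\bigskip
\section{Directional dimension and its exponents.}

All set-germs are taken at $0$ and contain $0$. We write $u\lesssim v$ if $u\le Cv$ near $0$ for a constant $C$, and $u\approx v$ if also $v\lesssim u$. As in \cite{KP}, $L(M)$ is the cone over $M\subset S^{n-1}$ with vertex $0$, and $LD(A)=L(D(A))$. By convention $L(\emptyset)=\{0\}$ and $\dim\emptyset=-1$. The \emph{sea-tangle neighbourhoods} of $A$ are the sets
$$ST_d(A;C)=\{x\in\R^n \mid \dist(x,A)\le C|x|^d\}.$$

\begin{defn}
A germ $A$ has \emph{order} $p>1$ if $LD(A)$ is subanalytic and, for some $C$, we have $A\subset ST_p(LD(A);C)$ and $LD(A)\subset ST_p(A;C)$ as germs. A pair $(A,B)$ is \emph{$\lambda$-separated}, $\lambda\ge1$, if for some $C$
$$\dist(x,LD(A)\cap LD(B))^\lambda\le C\big(\dist(x,LD(A))+\dist(x,LD(B))\big)$$
for all $x\in S^{n-1}$.
\end{defn}

Every subanalytic germ has an order \cite[\S 4]{KP}. Every subanalytic pair is $\lambda$-separated for some $\lambda$, by the \L ojasiewicz inequality. One may always decrease $p$ and increase $\lambda$. Hence the Main Theorem contains the theorem of \cite{KP}.

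\begin{defn}
Let $A,B$ be subanalytic and let $d>1$ be rational. Put
\begin{align*}
\dim_d(A,B)&=\max_{C>0}\ \dim D(\overline A\cap ST_d(B;C)),\\
T(t)&=\{x\in\overline A\mid |x|\le t,\ \dist(x,B)\le t^d\}.
\end{align*}
The \emph{thickness exponent} $\tau_k=\tau_k(A,B;d)\in[1,\infty]$ is the infimum of those $u$ such that, for all small $t$, the cube $[0,t^u]^{k+1}$ embeds in $T(t)$ with bi-Lipschitz constant independent of $t$.
\end{defn}

\begin{rem}\label{smalld}
We always have $D(\overline A\cap ST_d(B;C))\subset D(A)\cap D(B)$. If $A$ and $B$ have order $d$, then each small $x\in LD(A)\cap LD(B)$ is within $O(|x|^d)$ of both sets. In that case equality holds for large $C$, and $\dim_d(A,B)=\dim(D(A)\cap D(B))$.
\end{rem}

\begin{example}(Oka's family).
Let $f_s=x^8+y^{16}+z^{16}+sx^5z^2+x^3yz^3$. It is shown in \cite[\S 2]{KP} that the zero sets of $f_0$ and $f_1$ are not ambient bi-Lipschitz equivalent. We show that \emph{there is no $(\alpha,\beta)$-homeomorphism between them, ambient or not, when $\alpha\beta>2/3$.}

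According to \cite{KP}, the components $S_1,\dots,S_4$ of $f_0^{-1}(0)\setminus\{0\}$ lie in four octants, any two of which differ in two signs. For the pair $(S_i,S_j)$, $i\ne j$, and $d=3/2$, the set $T(t)$ is therefore within $2t^{3/2}$ of a coordinate axis. By Lemma \ref{width} below, $\tau_1(S_i,S_j;3/2)\ge3/2$.

Two components $P_3$, $P_4$ of $f_1^{-1}(0)\setminus\{0\}$ are its parts in $\{x<0<z\}$ and in $\{x,z<0\}$. For bounded $\eta,\zeta$ we have
$$t^{-8}f_1(-t,t\eta,t^{3/2}\zeta)=1-\zeta^2+O(t^{1/2}),$$
so $\dim_{3/2}(P_3,P_4)\ge1$. A homeomorphism takes some pair $(S_i,S_j)$ to $(P_3,P_4)$, and Corollary \ref{distortion} gives $\alpha\beta\le2/3$.
\end{example}

\bigskip
\section{Main problem and examples of H\"older homeomorphisms.}

\noindent{\bf Main Problem.} {\em For which $\alpha,\beta,p,\lambda$ must an $(\alpha,\beta)$-homeomorphism preserve the dimension, or the homotopy type, of $D(A)\cap D(B)$?}

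\vspace{3mm}

This section contains the negative half of the answer. The examples rest on the following construction.

\begin{lem}\label{stretch}(Stretching Lemma).
Let $\varphi$ be an $(\alpha,\beta)$-homeomorphism of $(\R^m,0)$, and let $g,g'\ge0$ be Lipschitz function-germs vanishing at $0$. Suppose that $\tilde g=g'\circ\varphi$ satisfies
\begin{equation}\label{gap}
\tilde g\lesssim g^\alpha,\qquad g\lesssim\tilde g^{\,\beta}.
\end{equation}
Then there is an $(\alpha,\beta)$-homeomorphism $h$ of $(\R^{m+1},0)$ mapping each segment $\{u\}\times[-g(u),g(u)]$ linearly onto $\{\varphi(u)\}\times[-\tilde g(u),\tilde g(u)]$. It preserves $\R^m\times\{0\}$ and takes the graph of $g$ to the graph of $g'$. It is subanalytic if $\varphi,g,g'$ are.
\end{lem}

\begin{proof}
Let $c(s)=\max(-1,\min(s,1))$, with $c(z/0)=\sgn z$. The functions $g$ and $\tilde g$ have the same zeros. Put
$$h(u,z)=\big(\varphi(u),\ z+(\tilde g(u)-g(u))\,c(z/g(u))\big).$$
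The function $g\,c(z/g)$ is Lipschitz. Take two points at distance $\Delta$, and index the values at these points so that $g_1\ge g_2$. We may assume $g_1>0$. Then $|c_1-c_2|\le(|z_1-z_2|+g_1-g_2)/g_1$, and so
$$|\tilde g_1c_1-\tilde g_2c_2|\lesssim|\tilde g_1-\tilde g_2|+g_1^\alpha\min(1,\Delta/g_1)\lesssim\Delta^\alpha .$$
Thus $h$ is $\alpha$-H\"older. Its inverse is given by the same formula for $\varphi^{-1},g',g$, so it is $\beta$-H\"older.
\end{proof}

\begin{example}\label{horn}(Opening a horn).
Let $\theta>1$ and $\alpha\beta\theta\le1$. In polar coordinates put
$$\Phi_{\theta,\beta}(r,\vartheta)=(R,\Theta)=(r^{1/\beta},\sigma_r(\vartheta)),$$
where $\sigma_r$ maps $[0,\pi r^{\theta-1}]$ linearly onto $[0,\pi]$, and $[\pi r^{\theta-1},2\pi]$ linearly onto $[\pi,2\pi]$. The derivative of this map is $O(r^{1/\beta-\theta})$, and that of its inverse is $O(R^{\beta-1})$. So the inverse is $\beta$-H\"older. If two points are at distance $\Delta$ and the larger of their norms is $r$, the distance between their images is
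$$\lesssim r^{1/\beta}\min(1,\Delta/r^\theta)\le r^{1/\beta-\alpha\theta}\Delta^\alpha\le\Delta^\alpha .$$
Hence $\Phi_{\theta,\beta}$ is an $(\alpha,\beta)$-homeomorphism of $(\R^2,0)$.

Take $\theta=p$ rational. The horn $\{0\le\vartheta\le\pi r^{p-1}\}$ has order $p$ and a single direction, and its image is a half-plane. Its boundary also has order $p$ and a single direction, and is mapped onto a line. So for $A=B$ parts (1) and (2) of the Main Theorem fail whenever $\alpha\beta\le1/p$.
\end{example}

\begin{example}\label{pair}(Change of dimension).
Let $p>1$ and $\lambda\ge1$ be rational, put $\theta=1+(p-1)/\lambda$, and assume $\alpha\beta\theta\le1$. Measuring distances on the circle, put
$$g=r^p+r\dist(\vartheta,0)^\lambda,\qquad g'=R^p+R\dist(\Theta,[0,\pi])^\lambda .$$
Let $\delta=\dist(\vartheta,[0,\pi r^{\theta-1}])$. Since $1+\lambda(\theta-1)=p$, we have
$$g\approx r^p+r\delta^\lambda,\qquad g'\circ\Phi_{\theta,\beta}\approx r^{p/\beta}+r^{1/\beta}\delta^\lambda .$$
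So \eqref{gap} holds. We obtain an $(\alpha,\beta)$-homeomorphism $h$ of $(\R^3,0)$ which preserves $A=\R^2\times\{0\}$ and takes the graph $B$ of $g$ to the graph of $g'$. All these sets are subanalytic of order $p$, and both pairs are $\lambda$-separated. Here $M$ is a point and $M'$ is a half-circle.
\end{example}

\begin{rem}\label{nohomeo}
In Example \ref{pair}, the tangent cone of $A\cup B$ consists of two planes glued along a ray, and that of its image of two planes glued along a half-plane. These cones are not homeomorphic. Letting $\lambda\to\infty$, we see that no lower bound $\alpha\beta>c(p)$ with $c(p)<1$ preserves the topological type of the tangent cone of a single germ. In particular, part (2) needs a regularity hypothesis.
\end{rem}

\begin{example}\label{twopoints}(Change of homotopy type).
Assume $\alpha\beta<1/\sqrt p$. Exchanging source and target if necessary, we may suppose $\beta<1$. Choose rational $a\in[\alpha,1]$ and $b\in(\beta,1]$ such that $\mu=1/(ab)$ satisfies $\mu^2\ge p$. Choose an integer $l\ge\mu$ so large that $\epsilon=(\mu-1)/l$ satisfies $b/(1+\epsilon)\ge\beta$.

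Define an $(a,b)$-homeomorphism $\varphi_1(x,y)=(X,Y)$ by
$$X=\sgn(x)|x|^a,\qquad Y=y^{1/b}\ \ (y\ge0),\qquad Y=-|y|^a\ \ (y\le0).$$
Let $\varphi_2=\Phi_{1+\epsilon,1}^{-1}$, with angles measured anticlockwise from the negative $Y$-axis. Then $\varphi=\varphi_2\circ\varphi_1$ is an $(\alpha,\beta)$-homeomorphism. In polar coordinates on the target put $g'(R,\vartheta)=R\,\vartheta^l(2\pi-\vartheta)$. On the source put
$$g(x,y)=\begin{cases}|x|+y^{\mu^2}& (y\ge0),\\ |x| & (x\le0,\ y\le0),\\ x^{l/\mu}(x-y)^{1-l/\mu}& (x\ge0,\ y\le0).\end{cases}$$
Both functions are Lipschitz. We check \eqref{gap} with the exponents $a,b$, which is enough. Write $R=|(X,Y)|$ and $r=|(x,y)|$, and note that $1+\epsilon l=\mu$.

\begin{itemize}
\item For $y\ge0$ we have $R^\mu\lesssim\tilde g\lesssim R^\mu+|X|$ and $R^\mu\approx|x|^{1/b}+y^{\mu/b}$. Hence $\tilde g\lesssim|x|^a+y^{\mu/b}\approx g^a$ and $\tilde g^{\,b}\gtrsim|x|+y^\mu\ge g$.
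\item For $x,y\le0$ we have $\tilde g\approx|X|=g^a$.
\item For $x\ge0\ge y$ we have $\tilde g\approx R^\mu(X/R)^l\approx r^{1/b}(x/r)^{al}\approx g^{1/b}$.
\end{itemize}

Lemma \ref{stretch} gives an $(\alpha,\beta)$-homeomorphism of $(\R^3,0)$ which preserves $A=\R^2\times\{0\}$ and takes the graph $B$ of $g$ to the graph of $g'$. The germ $B$ is semialgebraic of order $\mu^2\ge p$, and the other sets are subanalytic cones. Now $M=\{(0,\pm1,0)\}$ has two points, whereas $M'$ has one.
\end{example}

\bigskip
\section{Sea-tangle neighbourhoods and width.}

We keep the hypotheses of the Main Theorem and fix the notation
$$\mu=\frac1{\alpha\beta},\qquad\theta=1+\frac{p-1}{\lambda}\le p,\qquad K=L(M),$$
$$e(x)=\dist(x,A)+\dist(x,B),\qquad f(x)=\dist(x,LD(A))+\dist(x,LD(B)).$$
The same objects for the pair $(h(A),h(B))$ are written $K',e',f'$. The inequality in part (1) reads $\theta>\mu$, and that in part (3) reads $p\ge\mu^2$. Each of them implies $p>\mu$. Since the germs have order $p$,
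\begin{equation}\label{ef}
|e(x)-f(x)|\lesssim|x|^p,\qquad|e'(y)-f'(y)|\lesssim|y|^p .
\end{equation}
By McShane's formula, $h$ extends to an $\alpha$-H\"older map $H$ of the ambient space, and $h^{-1}$ extends to a $\beta$-H\"older map $G$. The next lemma is a variant of the Sandwich Lemmas of \cite{KP, HNNV}.

\begin{lem}\label{sandwich}
Let $q>\mu$. For the points $x$ with $e(x)\lesssim|x|^q$ we have
\begin{gather*}
|x|^{1/\beta}\lesssim|H(x)|\lesssim|x|^\alpha,\qquad |GH(x)-x|\lesssim|x|^{q/\mu},\\
e'(H(x))\lesssim|x|^{\alpha q}\lesssim|H(x)|^{q/\mu}.
\end{gather*}
The same holds with $(H,\alpha,e)$ and $(G,\beta,e')$ exchanged.
\end{lem}

\begin{proof}
Take $a\in A$ with $|x-a|\lesssim|x|^q$. Then $|H(x)-h(a)|\lesssim|x|^{\alpha q}=o(|x|^{1/\beta})$, while $|h(a)|\gtrsim|x|^{1/\beta}$. This gives the first estimate. Applying $G$ we get $|GH(x)-a|\lesssim|x|^{q/\mu}$, which gives the second. The last follows from $e'\circ H\lesssim e^\alpha$ and the first.
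\end{proof}

\begin{cor}\label{oncone}
Suppose $p>\mu$. For $x\in K$ and $y=H(x)$ we have
$$f'(y)\lesssim|x|^{\alpha p}\lesssim|y|^{p/\mu},\qquad\dist(y,K')\lesssim|x|^{\alpha\theta},\qquad|G(y)-x|\lesssim|x|^{p/\mu}.$$
\end{cor}

\begin{proof}
Use \eqref{ef} and the lemma with $q=p$. For the middle estimate, separation and homogeneity give $\dist(y,K')\lesssim|y|^{1-1/\lambda}f'(y)^{1/\lambda}$.
\end{proof}

The \emph{Urysohn width} $w_k(X)$ of a compact metric space $X$ is the infimum of those $w$ for which $X$ maps continuously to a $k$-dimensional polyhedron with fibres of diameter at most $w$. By a \emph{family} we mean the fibres over small $t>0$ of a bounded subanalytic subset of $\R^n\times\R$.

\begin{lem}\label{width}
$(1)$ We have $w_k([0,t]^{k+1})\ge t$.

$(2)$ Let $Y_t$ be a family of sets of dimension at most $k$. There is $C$ such that every compact set $X$ lying within distance $\rho>0$ of some $Y_t$ has the following properties. Its part in any ball of radius $R\ge\rho$ is covered by $C(R/\rho)^k$ balls of radius $2\rho$, and $w_k(X)\le C\rho$.
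\end{lem}

\begin{proof}
Part (1) is Lebesgue's covering theorem. The covering bound in (2) follows from Vitushkin's entropy bound for $Y_t$, which is uniform in families \cite{YC}. It shows that the balls of radius $R$ in $X$ have $(k+1)$-dimensional Hausdorff content $O(\rho R^k)$. By a theorem of Liokumovich, Lishak, Nabutovsky and Rotman \cite{LLNR} (see also \cite{Pap}), there is $\epsilon_k>0$ such that $w_k(X)\le R$ whenever all these contents are less than $\epsilon_kR^{k+1}$. Take for $R$ a large multiple of $\rho$.
\end{proof}

\bigskip
\section{Thickness exponents.}

In this section $A$ and $B$ are subanalytic and $d>1$ is rational. We show that cubes are the only obstruction to small width of $T(t)$.

\begin{prop}\label{thick}
Let $\tau=\tau_k(A,B;d)$, with the convention $t^\infty=0$.
\begin{enumerate}
\item $w_k(T(t))\approx t^\tau$.
\item If $\tau<\infty$, then $\tau$ is rational. Moreover there are maps $\sigma_t$ from the unit ball of $\R^{k+1}$ to $T(t)$, jointly subanalytic with $t$, such that the maps $t^{-\tau}\sigma_t$ are uniformly bi-Lipschitz.
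\item $\tau=1$ if and only if $\dim_d(A,B)\ge k$.
\end{enumerate}
\end{prop}

\begin{proof}
Any family splits into finitely many families whose members are graphs of $C^1$ maps with uniformly bounded derivatives, defined on open subsets of coordinate subspaces \cite{KuPa}. Call such a piece \emph{large} if its dimension exceeds $k$.

Split $T(t)$ in this way, replace each large piece $S$ by $\overline S\setminus S$, and take the closure of the union. Repeat this operation on the resulting subset of $T(t)$. After at most $n$ steps we reach a family $Y_t$ of dimension at most $k$. Let $\rho(t)$ be the supremum of the radii of balls contained in the domains of the large pieces met on the way, or $0$ if there are none. This function is subanalytic. So $\rho(t)\approx t^u$, where $u$ is rational or $\infty$.

Each point in the domain of a large piece $S$ is joined to the boundary of that domain by a segment of length at most $\rho(t)$ inside it. Lifting the segment, we see that $S$ lies within $O(\rho(t))$ of $\overline S\setminus S$. Hence $T(t)$ lies within $O(t^u)$ of $Y_t$, and $w_k(T(t))\lesssim t^u$ by Lemma \ref{width}(2). Lemma \ref{width}(1) then gives $\tau\ge u$.

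If $u<\infty$, choose subanalytically in $t$ a $(k+1)$-dimensional ball of radius $\rho(t)/2$ in the domain of a large piece. The graphs over these balls provide the maps $\sigma_t$. They also show that $\tau\le u$ and $w_k(T(t))\gtrsim t^u$. This proves (1) and (2).

If $\tau=1$, a sequence of the maps $t^{-1}\sigma_t$ converges to a bi-Lipschitz embedding. The image of a small closed ball avoiding $0$ lies in $LD(\overline A\cap ST_d(B;C))$ for large $C$. So $\dim_d(A,B)\ge k$.

If $\tau>1$, let $E=\overline A\cap ST_d(B;C)$ with $C\ge1$. The points of $E$ of norm at most $t/C$ belong to $T(t)$, so they lie within $o(t)$ of $Y_t$. Rescale by $1/t$, let $t\to0$, and use the covering bound of Lemma \ref{width}. For every small $\rho$, a fixed neighbourhood of $0$ in $LD(E)$ is then covered by $O(\rho^{-k})$ balls of radius $3\rho$. Hence $\dim D(E)\le k-1$.
\end{proof}

\begin{cor}\label{distortion}
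Let $h$ be an $(\alpha,\beta)$-homeomorphism defined on $A\cup B$, with $h(A)$ and $h(B)$ subanalytic. Then
$$\alpha\beta\,\tau_k(A,B;d)\le\tau_k(h(A),h(B);d).$$
In particular, $\dim_d(h(A),h(B))\ge k$ implies $\alpha\beta\,\tau_k(A,B;d)\le1$.
\end{cor}

\begin{proof}
The map $h$ extends to the closures. Let $T'(t)$ be the sets attached to the image pair. For large $C$ we have $h^{-1}(T'(t))\subset T(Ct^\beta)$. Since $h$ is $\alpha$-H\"older, this gives $w_k(T'(t))\lesssim w_k(T(Ct^\beta))^\alpha$. Now apply Proposition \ref{thick}.
\end{proof}

\bigskip
\section{Reductions for cones over manifolds.}

In this section $M$ and $M'$ are closed $C^1$ submanifolds of spheres, both of dimension $m$. We identify $L(M)\setminus\{0\}$ with $M\times\R$ through $x=\exp(-s)\,\xi$, and call $s$ the \emph{level} of $x$. Part (2) of the Main Theorem will be reduced to the following statement.

\begin{prop}\label{approx}
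Let $F:(L(M),0)\to(L(M'),0)$ and $F':(L(M'),0)\to(L(M),0)$ be continuous germs such that
$$F'F(x)=x+o(|x|),\qquad FF'(y)=y+o(|y|).$$
If $m=3$, suppose that the manifolds are orientable. Then $L(M)$ and $L(M')$ are bi-Lipschitz homeomorphic.
\end{prop}

The maps $F$ and $F'$ vanish only at $0$, and they induce mutually inverse homotopy equivalences between $M$ and $M'$. Cones over distinct components make a positive angle. We may therefore assume that $M$ and $M'$ are connected.

We shall use the following known results.

\begin{itemize}
\item[(a)] (Eventual Hurewicz theorem, see \cite[\S 5]{Q1}.) For each $k$, a long enough composition of maps between connected manifolds, each trivial on $\pi_1$ and on reduced integral homology, is trivial on $\pi_k$.
\item[(b)] (\cite[Proposition 2.1]{BM}.) Let $Z$ be a nowhere dense closed subset of a finite-dimensional compact metric space $X$, such that $X\setminus Z$ is an ANR. Suppose that, for each $k$, each neighbourhood $O$ of a point of $Z$ contains a neighbourhood $O'$ such that all maps $S^k\to O'\setminus Z$ are null-homotopic in $O\setminus Z$. Then $X$ is an ANR and $Z$ is a $Z$-set. The latter means that $X$ can be pushed off $Z$ instantly by a homotopy.
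\item[(c)] (\cite{Q3, Q4}, with \cite{Si72}.) Let $X$ be a connected finite-dimensional ANR homology manifold of dimension at least $4$, and let $U\subset X$ be a non-empty open manifold. Then there is a proper cell-like map from a manifold onto $X$ which is a homeomorphism over $U$.
\item[(d)] If $M$ and $M'$ are topologically $h$-cobordant and $m\ge4$, then $M\times\R$ and $M'\times\R$ are homeomorphic \cite{Co}. If instead $m=3$ and they are orientable, then $M$ and $M'$ are homeomorphic (\cite{Tu, KS}, together with geometrisation).
\item[(e)] (\cite{Su, TV}.) Homeomorphic Lipschitz manifolds without boundary, of dimension different from $4$, admit a locally bi-Lipschitz homeomorphism.
\end{itemize}

The degree argument in the next proof is modelled on the one used for $\epsilon$-maps in \cite{Fe}.

\begin{lem}\label{hcob}
Under the hypotheses of Proposition \ref{approx}, with $m\ge3$, the manifolds $M$ and $M'$ are topologically $h$-cobordant.
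\end{lem}

\begin{proof}
Give $M$ and $M'$ smooth Riemannian metrics. For large $s_0$ we regard $F$ and $F'$ as proper maps defined on $M\times[s_0,\infty)$ and on $N=M'\times[s_0,\infty)$. The displacements of $F'F$ and $FF'$ tend to $0$ as the level tends to $\infty$. By Brouwer's theorem the image of $FF'$, and hence that of $F$, contains all points of high level.

Let $\pi:N\to M$ be the first component of $F'$, and let $N\cup\{\infty\}$ be the one-point compactification of $N$. Put
$$X=\operatorname{graph}(\pi)\cup(\{\infty\}\times M)\subset(N\cup\{\infty\})\times M .$$
Thus $X=N\sqcup M$ is compact and finite-dimensional. The subset $M$ is nowhere dense, because $\pi F(\xi,s)\to\xi$ as $s\to\infty$.

We verify the local condition in (b) at $\xi\in M$. Let $B(\xi,r)$ denote the open ball in $M$. For $1\le j\le5$ put
$$U_j=B(\xi,jr)\times(s-j,\infty),\qquad V_j=F'^{-1}(U_j).$$
Take $r$ so small that the $U_j$ are contractible. Then take $s$ so large that
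$$F(U_j)\subset V_{j+1},\quad F^{-1}(V_j)\subset U_{j+1}\quad(j\le4),\qquad V_1\subset F(U_2).$$
As $r$ and $s$ vary, the sets $V_j$ are the traces on $N$ of arbitrarily small neighbourhoods of $\xi$.

Let $V$ be the component of $V_3$ containing $F(U_2)$, and let $W\subset U_4$ be the component of $F^{-1}(V)$ containing $U_2$. Then
$$W\xrightarrow{F}V\xrightarrow{F'}U_3$$
are proper maps of connected $(m+1)$-manifolds. Their composition is close to the identity, and computing over a point of $U_1$ shows that its degree is $1$.

Since $U_4$ is contractible, $F|_W$ lifts to the orientation cover of $V$. If this cover were connected, the mod $2$ degree of $F|_W$ would vanish. So $V$ is orientable and $F|_W$ has degree $\pm1$. A proper map of degree $\pm1$ is surjective on $\pi_1$ and on homology. The composition $W\to V\subset V_5$ factors through $U_4$. Therefore the inclusion $V\subset V_5$ is trivial on $\pi_1$ and on reduced homology. Since $V$ is connected and contains $V_1$, we can iterate and apply (a). This gives the condition in (b).

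Thus $X$ is an ANR and $M$ is a $Z$-set. In particular $M'\times\{s_0\}\subset X$ is a homotopy equivalence. The projection $X\to M$ is a retraction, and it restricts to a homotopy equivalence on $M'\times\{s_0\}$. So $M\subset X$ is a homotopy equivalence too.

Attach open collars to $X$ along $M$ and along $M'\times\{s_0\}$. We obtain an ANR $\hat X$ which is a manifold off $M$. At $\xi\in M$ the local homology of $X$ vanishes, because $M$ is a $Z$-set. So does that of the collar. By the Mayer--Vietoris sequence,
$$H_j(\hat X,\hat X\setminus\xi)\cong H_{j-1}(M,M\setminus\xi),$$
so $\hat X$ is a homology $(m+1)$-manifold. Apply (c) with $U=\hat X\setminus M$, and take the preimage of the union of $X$ with two compact subcollars. This is a compact manifold with boundary $M\sqcup M'$. It is an $h$-cobordism, because a cell-like map between compact ANRs is a homotopy equivalence.
\end{proof}

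The next lemma is the classical device of wrapping a product with $\R$ around a circle (cf.\ \cite{Si70}), carried out with Lipschitz maps.

\begin{lem}\label{wrap}
If there is a locally bi-Lipschitz homeomorphism $\varphi:M\times\R\to M'\times\R$, then $L(M)$ and $L(M')$ are bi-Lipschitz homeomorphic by a map fixing $0$.
\end{lem}

\begin{proof}
We may assume that $\varphi$ preserves the two ends. Choose increasing sequences $a_j,a'_j$, $j\in\mathbb Z$, unbounded in both directions, with
$$\varphi(M\times[a_j,\infty))\supset M'\times[a'_j,\infty)\supset\varphi(M\times[a_{j+1},\infty)).$$
After piecewise linear changes of the two levels we have $a_j=a_j'=j/2$. Then $\varphi$ changes levels by less than $1$.

On both cylinders let $S$ be translation by $20$, and let $Q=\mathrm{id}\times q$. Here $q(s)=s$ for $s\le0$, $q(s)=s-20$ for $s\ge21$, and $q$ is linear in between. Put
$$\varphi_1=S^{-1}\varphi S,\qquad\psi=Q\varphi Q^{-1},\qquad\chi=\varphi_1\psi^{-1}\varphi .$$
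The map $\psi$ equals $\varphi$ for $s\le-1$ and equals $\varphi_1$ for $s\ge2$. It changes levels by less than $1$, since $q$ is $1$-Lipschitz. Hence $\chi=\varphi_1$ for $s\le-1$, $\chi=\varphi$ for $s\ge4$, and $\chi$ changes levels by less than $3$.

It follows that $\chi S=S\chi$ near level $-2$. So the restriction of $\chi$ to $M\times[-2,18]$ extends to a locally bi-Lipschitz local homeomorphism commuting with $S$. This extension is proper, hence a covering. A point of level $8$ has exactly one preimage, so the extension is a homeomorphism.

The corresponding map of cones is bi-Lipschitz on compact annuli, commutes with a homothety, and changes norms by a bounded factor. It is therefore bi-Lipschitz.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
If $m\le2$, then $M$ and $M'$ are diffeomorphic, being homotopy equivalent. If $m=3$, they are homeomorphic by Lemma \ref{hcob} and (d), and hence diffeomorphic. In these cases we extend a diffeomorphism radially. If $m\ge4$, we apply Lemma \ref{hcob}, (d), (e) and Lemma \ref{wrap} in turn.
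\end{proof}

\bigskip
\section{Proof of main results.}

The optimality assertions of the Main Theorem are Examples \ref{horn}, \ref{pair} and \ref{twopoints}. For the remaining assertions we use the notation of \S 4.

\begin{proof}[Proof of part $(1)$]
Suppose that $\dim K>k=\dim K'$. Then $K\setminus\{0\}$ contains a bi-Lipschitz copy $Q$ of $[0,1]^{k+1}$. By Corollary \ref{oncone}, $H(tQ)$ lies within $O(t^{\alpha\theta})$ of $K'$. By Lemma \ref{width}(2), it has a continuous map $P$ to a $k$-dimensional polyhedron whose fibres have diameter $O(t^{\alpha\theta})$. If $x,x'\in tQ$ and $PH(x)=PH(x')$, then
$$|x-x'|\le|GH(x)-GH(x')|+O(t^{p/\mu})\lesssim t^{\theta/\mu}.$$
Since $\theta>\mu$, we get $w_k(tQ)=o(t)$. This contradicts Lemma \ref{width}(1). So $\dim K\le\dim K'$, and equality follows by symmetry.
\end{proof}

\begin{proof}[Proof of part $(2)$]
A $C^1$ submanifold is a $C^1$ neighbourhood retract. So there are homogeneous Lipschitz retractions $\pi,\pi'$ of conic neighbourhoods onto $K,K'$. By Corollary \ref{oncone}, the germs $F=\pi'H|_K$ and $F'=\pi G|_{K'}$ are defined, and
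$$|F(x)-H(x)|\lesssim\dist(H(x),K')\lesssim|x|^{\alpha\theta}.$$
Hence $|GF(x)-x|\lesssim|x|^{\theta/\mu}$, and so $F'F(x)=x+o(|x|)$. By symmetry $FF'(y)=y+o(|y|)$. The dimensions agree by part (1), and Proposition \ref{approx} applies.
\end{proof}

\begin{proof}[Proof of part $(3)$]
Triangulate the sphere subanalytically so that $f$ is linear on each simplex \cite[Chapter II]{Sh}. For small $\delta>0$, push $\{f\le\delta\}$ linearly onto the subcomplex $M=\{f=0\}$, and extend homogeneously. We obtain a subanalytic strong deformation retraction $r_s$, $0\le s\le1$, of $N=\{x\ne0\mid f(x)\le\delta|x|\}$ onto $K\setminus\{0\}$. It satisfies
\begin{equation}\label{retr}
|r_s(x)|=|x|,\qquad f(r_s(x))\le f(x),\qquad|r_s(x)-x|\lesssim|x|\,(f(x)/|x|)^\eta
\end{equation}
for some $\eta>0$; the last estimate is the \L ojasiewicz inequality. Define $N'$ and $r'_s$ in the same way.

Let $x\in K\setminus\{0\}$ be small, and put $y=H(x)$. By Corollary \ref{oncone} we have $y\in N'$. (In particular $M'\neq\emptyset$ if $M\ne\emptyset$.) Put $y_s=r'_s(y)$. The same corollary and \eqref{retr} give $|y_s-y|\lesssim|y|^{1+2\epsilon}$ for some fixed $\epsilon>0$. We claim that $G(y_s)\in N$ for all $s$.

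Suppose first that $|x|\ge|y|^{\beta(1+\epsilon)}$. Then $|G(y_s)-G(y)|\lesssim|y|^{\beta(1+2\epsilon)}=o(|x|)$. So $G(y_s)=x+o(|x|)$, which lies in $N$.

Suppose next that $|x|\le|y|^{\beta(1+\epsilon)}$. Then
$$f'(y_s)\le f'(y)\lesssim|x|^{\alpha p}\le|y_s|^{(1+\epsilon)p/\mu}.$$
By \eqref{ef}, $e'(y_s)\lesssim|y_s|^q$ with $q=\min\{p,(1+\epsilon)p/\mu\}$. The hypothesis $p\ge\mu^2$ gives $q>\mu$. By Lemma \ref{sandwich}, $G(y_s)\ne0$ and $e(G(y_s))=o(|G(y_s)|)$. Using \eqref{ef} once more, we get $G(y_s)\in N$. The claim is proved.

Let $F=r'_1H$ and $F'=r_1G$. By the claim, $r_1Gr'_sH$ is a homotopy in $K\setminus\{0\}$ between $r_1GH$ and $F'F$. The segment from $x$ to $GH(x)$ lies in $N$, so $r_1GH$ is homotopic to the inclusion. The same argument applies to $FF'$. Small punctured balls in $K$ and $K'$ are products of $M$ and $M'$ with intervals. Thus $M$ and $M'$ are homotopy equivalent.
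\end{proof}

\begin{proof}[Proof of Theorem \ref{individual}]
Corollary \ref{distortion} shows that (1) implies (2). Assume (2), so that $\tau=\tau_k(A,B;d)<d$. We first straighten a thin part of $A$, and then stretch it.

Take $\sigma_t$ from Proposition \ref{thick}. By Puiseux's theorem with parameters \cite{Paw}, there is an integer $\nu$ such that, for generic $\eta_0$, the map
$$\Sigma(t,\eta)=t^{-\tau}(\sigma_t(\eta)-\sigma_t(\eta_0))$$
is analytic in $(t^{1/\nu},\eta)$ near $(0,\eta_0)$. Of any two such points $\eta_0$, at least one satisfies $|\sigma_t(\eta_0)|\gtrsim t^\tau$. Choose it, and put $\gamma(t)=\sigma_t(\eta_0)$. Then $|\gamma(t)|\approx t^c$ for a rational $c\in[1,\tau]$.

The map $\Sigma(0,\cdot)$ is bi-Lipschitz, so the image $\Pi$ of its differential at $\eta_0$ has dimension $k+1$. Choose linear coordinates $(x,y,z)\in\R\times\R^k\times\R^{n-k-1}$ such that $x>0$ on the limit direction of $\gamma$ and $(x,y)$ are coordinates on $\Pi$. By the inverse function theorem,
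$$\gamma(t)+t^\tau(0,v,\Psi(t,v))\in T(t)\qquad(v\in[-\epsilon,\epsilon]^k)$$
for some $\epsilon>0$ and some $\Psi$ analytic in $(t^{1/\nu},v)$.

Let $t(x)\approx x^{1/c}$ be the inverse of $t\mapsto x(\gamma(t))$. Put $g(x)=\epsilon\,t(x)^\tau\approx x^{\tau/c}$, which is increasing and Lipschitz. A subanalytic bi-Lipschitz shear, translating each hyperplane $\{x=\mathrm{const}\}$, moves $\gamma$ onto the $x$-axis. The points above then form the graph of
$$z=t(x)^\tau\,\Psi\big(t(x),y/t(x)^\tau\big)\quad\text{over}\quad\Omega=\{x\ge0,\ |y_i|\le g(x)\}.$$
This map has bounded derivatives, because $t\,\partial_t\Psi$ is bounded and $\tau\ge c$. Since $g$ is increasing, it is Lipschitz. Extend it by McShane's formula and subtract it from $z$. After this second subanalytic bi-Lipschitz change of coordinates,
$$E=\Omega\times\{0\}\subset\overline A,\qquad\dist(\,\cdot\,,B)\lesssim x^{d/c}\ \text{ on }E .$$

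Put $a=1/(\beta c)$. From $1\le c\le\tau$ and $\alpha\beta\tau\le1$ we get $\alpha\le a\le1/\beta$. So $x\mapsto X=\sgn(x)|x|^a$ is an $(\alpha,\beta)$-homeomorphism of $(\R,0)$. We apply Lemma \ref{stretch} once for each remaining coordinate. For each $y_i$ we use the functions $g(x)$ and $X$. For each $z_j$ we use $Cx^{d/c}$ and $X^d$, with $C$ large. All these functions are set to $0$ on the negative half-line. Condition \eqref{gap} holds because, for $x\ge0$,
$$X\approx g^{1/(\beta\tau)},\qquad\alpha\le\frac1{\beta\tau}\le\frac1\beta,\qquad X^d=(x^{d/c})^{1/\beta}.$$
We obtain a subanalytic $(\alpha,\beta)$-homeomorphism $h$ of $(\R^n,0)$ with
$$h(E)=\{(X,Y,0)\mid X\ge 0,\ |Y_i|\le X\}.$$

Fix $v\in(-1,1)^k$. The point $(x,g(x)v,0)$ is within $O(x^{d/c})$ of some point $b=(x',y',z')\in B$, and $x^{d/c}=o(g(x))$ since $d>\tau$. Hence $y'/g(x')\to v$ as $x\to0$, and $|z_j'|\le Cx'^{\,d/c}$. Therefore
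$$h(b)=\big(X',\ X'(v+o(1)),\ O(X'^{\,d})\big),\qquad X'=x'^{\,a}.$$
Replacing the last block by $0$ gives a point of $h(E)\cap ST_d(h(B);n)$. So the direction set of $\overline{h(A)}\cap ST_d(h(B);n)$ contains the direction of $(1,v,0)$ for every $v$. Thus $\dim_d(h(A),h(B))\ge k$.
\end{proof}

\begin{rem}
In part (2) we have not treated non-orientable $3$-manifolds, for which (d) is not available, and we claim optimality only for $A=B$. The question of \cite{HNNV} on the bi-Lipschitz type of tangent cones with non-isolated singularities is not settled here. By Remark \ref{nohomeo}, a threshold for that question cannot depend on $p$ alone.
\end{rem}

\bigskip
\centerline{\bf Appendix.}
\medskip

We prove Theorem \ref{modulus}. By concavity the upper limit is at most $1$. If it is less than $1$, then $\omega(t)\ge t^\alpha$ near $0$ for some $\alpha\in(0,1)$. Example \ref{horn}, with $\beta=\alpha$ and $1<p\le\alpha^{-2}$, then gives a counterexample in $\R^2$. Its product with $\R^{n-2}$ gives one in $\R^n$.

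Suppose that the upper limit is $1$. By symmetry it suffices to rule out
$$k=\dim(D(A)\cap D(B))>\dim(D(h(A))\cap D(h(B))).$$
Let $d>1$ be a rational common order of the four germs, and let $T'(t)$ be the sets attached to the image pair. By Remark \ref{smalld} and Proposition \ref{thick}, there is $u\in(1,d]$ with
$$w_k(T(t))\approx t,\qquad w_k(T'(t))\lesssim t^u .$$
Fix a small $\epsilon>0$. There are arbitrarily small $t$ with $\omega(t^d)\le t^{d-\epsilon}$. For such $t$, concavity gives $\omega(s)\le t^{-\epsilon}s$ for all $s\ge t^d$. Hence $h(T(t))\subset T'(Ct^{1-\epsilon})$ for a constant $C$. Using the modulus of $h^{-1}$ and the inequality $t^{(1-\epsilon)u}\ge t^d$, we get
$$t\lesssim w_k(T(t))\lesssim\omega\big(t^{(1-\epsilon)u}\big)\le t^{(1-\epsilon)u-\epsilon}.$$
This is impossible once $(1-\epsilon)u-\epsilon>1$. \qed

\end{document}
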